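\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\G{{\mathbb G}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Fano bundles on rational homogeneous spaces]{Rank two Fano bundles on rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of Fano bundles of rank two on rational homogeneous spaces of Picard number one: in dimension at least six they are all homogeneous. In particular we classify them on every Grassmannian. We also prove that on such a space of index $i$ a rank two bundle is homogeneous as soon as its splitting type $(a,b)$ on every line satisfies $|a-b|\leq i-3$.
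\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A vector bundle $E$ on a manifold $X$ is called {\it Fano} when its projectivization is a Fano manifold. These bundles describe the simplest fiber type contractions of Fano manifolds, and the first bases on which one would like to know them are the rational homogeneous spaces $G/P$ of Picard number one. In rank two there are two evident sources of examples: sums of line bundles whose degrees are close enough, and $\P^1$-bundles of the form $G/P'\to G/P$. The question is whether there are others.

On projective spaces and quadrics the answer was found by Ancona, Peternell, Sols, Szurek and Wi\'sniewski (\cite{SW1}, \cite{SW2}, \cite{SSW}, \cite{APW}): other examples exist, but only in dimension at most five. Mu\~noz, Occhetta and Sol\'a Conde began the study of Grassmannians in \cite{MOS1}. They restricted the bundle to large linear subspaces, deduced that it is uniform, and applied their classification of uniform bundles. This settled the case of $\G(1,n)$, $n\geq 5$, and that of $\G(k,n)$ for $k$ small with respect to $n$. Later they treated $\G(1,4)$ in \cite{MOS2}, and all Fano manifolds with $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$ in \cite{MOS3} and \cite{MOS4}. The theory of uniform bundles has since been extended to arbitrary rational homogeneous spaces (see \cite{DFG}, \cite{FLL}). For Fano bundles, the condition on $H^4$ holds only when $P$ corresponds to an end of the Dynkin diagram, and the linear subspaces of $G/P$ are in general too small for the method of \cite{MOS1}.

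In this paper we solve the problem for all rational homogeneous spaces of Picard number one. Theorem \ref{thm:main} states that {\it in dimension at least six, every Fano bundle of rank two is one of the evident examples}. Together with the results quoted above, this completes the classification. The case of Grassmannians is Corollary \ref{cor:grass}.

The proof does not pass through splitting theorems on projective spaces. Its first part needs no positivity of $E$. By stratifying the lines through a point according to their splitting type, we show that a non homogeneous bundle on a space of index $i$ has a line of splitting type $(a,b)$ with $a-b\geq i-2$ (Theorem \ref{thm:criterion}). This is a criterion in the spirit of Barth and Van de Ven \cite{BV}. The products of Chern classes appearing in its proof are analogous to those in Ran's multisecant formula \cite{R}.

A Fano bundle satisfies $a-b\leq i-1$ on every line, so only two values are left. In both cases the second contraction of $\P(E)$ turns out to have one-dimensional fibers, as in \cite{MOS4}. The numerical method of that paper requires $c_2(E)$ to be a multiple of the square of the hyperplane class. Instead, we compare the second Chern characters given by the two contractions, and so express $c_2(E)$ in terms of the Chern classes of $X$ (Proposition \ref{prop:formula}). With this value of $c_2(E)$, the Porteous formula gives more jumping lines through a general point than the second contraction allows. These arguments are specific to rank two, and we make no claim about higher rank.

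\section{Conventions and definitions}\label{sec:conventions}

We work over the complex numbers, and $\P(E)$ parametrizes rank one quotients of $E$. Cohomology has rational coefficients unless otherwise stated. Line bundles are identified with their classes, and pull-backs are often omitted.

Let $X=G/P_\alpha$ be the rational homogeneous space determined by a simply connected simple group $G$ and a simple root $\alpha$. We number roots as Bourbaki does, and write $\omega_\beta$ for the fundamental weight of a simple root $\beta$. We denote by $n\geq 2$ the dimension of $X$, by $H=\omega_\alpha$ the ample generator of $\Pic(X)$, and by $i$ the index, so that $-K_X=iH$. Unless otherwise stated, $G$ is chosen isogenous to $\Aut^0(X)$. Then either $\alpha$ is long, or $X$ is one of the spaces $\mathrm{C}_r/P_k$ ($2\leq k\leq r-1$), $\mathrm{F}_4/P_3$, $\mathrm{F}_4/P_4$.

We refer to \cite{LM} and \cite{St} for the following facts. The lines of $X$ are parametrized by a smooth projective variety $\cM$, with universal family $q:\cU\to\cM$ and evaluation $e:\cU\to X$. The variety $\cM_x$ of lines through a point $x$ is smooth and irreducible of dimension
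$$p:=i-2.$$
Let $\cN$ be the set of nodes adjacent to $\alpha$ in the Dynkin diagram. The closed orbit $\cM^0=G/P_\cN$ of $\cM$ parametrizes the {\it special lines}, and its universal family is $\cU^0=G/P_{\cN\cup\{\alpha\}}$. The special lines through $x$ form a product
$$\cM^0_x=\prod_{\beta\in\cN}F_\beta,$$
where $F_\beta$ is a rational homogeneous space whose Picard group is generated by $\omega_\beta$. Set $p_0:=\dim\cM^0_x$. If $\alpha$ is long, then $\cM^0=\cM$. For $\mathrm{C}_r/P_k$ we have $p=2r-k-1\geq 3$ and $p_0=p-1$. For $\mathrm{F}_4/P_3$ and $\mathrm{F}_4/P_4$ the pair $(p,p_0)$ equals $(5,3)$ and $(9,6)$, respectively. In every case
\begin{equation}\label{eq:p0}
2p_0+1\geq i.
\end{equation}

The factor $F_\beta$ is isomorphic to $\P^1$ exactly when $\beta$ is an end of the diagram. In this case $G/P_{\alpha,\beta}\to X$ is the projectivization of a rank two bundle $\cS_\beta$. The {\it homogeneous} bundles of rank two on $X$ are the sums of line bundles and the twists of the bundles $\cS_\beta$.

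We will constantly use the map
$$\partial:=q_*e^*:H^4(X)\to H^2(\cM).$$
Its restriction to $\cM^0$ is the divided difference operator of $\alpha$. By \cite{BGG}, the Schubert classes $\sigma_\beta$, $\beta\in\cN$, form a basis of $H^4(X,\Z)$ and satisfy
$$\partial\sigma_\beta|_{\cM^0}=\omega_\beta,\qquad H^2=\sum_{\beta\in\cN}n_\beta\sigma_\beta,\quad\mbox{where } n_\beta=-\langle\alpha,\beta^\vee\rangle>0.$$
In particular $b_4(X)=|\cN|$, and a class $\eta\in H^4(X)$ is determined by $\partial\eta|_{\cM^0_x}$. The class $\psi:=\partial H^2$ is the Pl\"ucker polarization of $\cM$.

We write $\eta\geq 0$ (resp. $\eta>0$) if all the coefficients of $\eta$ in the Schubert basis are nonnegative (resp. positive). A given line misses the general translate of a subvariety of codimension two. Hence, if $\eta\geq 0$, then $\partial\eta$ is semiample; moreover $\eta\cdot S\geq 0$ for every surface $S\subset X$. If $\eta>0$, then $\partial\eta$ is ample and $\eta\cdot S>0$, as one sees by subtracting a small multiple of $H^2$.

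Finally, let $E$ be a rank two bundle on $X$, with discriminant $\Delta=c_1(E)^2-4c_2(E)$. If $E|_\ell\cong\cO(a)\oplus\cO(b)$, we call $|a-b|$ the {\it gap} of the line $\ell$. For an integer $j$ with the parity of $c_1(E)$, we denote by $E_j$ the twist of $E$ with first Chern class $jH$, and we set
$$\Gamma_j:=c_2(E_j)=\frac{j^2H^2-\Delta}{4},\qquad y_j:=\partial\Gamma_j.$$
The indices of these classes will always have that parity.

\section{A splitting criterion for bundles of rank two}\label{sec:criterion}

The goal of this section is the following statement.

\begin{thm}\label{thm:criterion}
Let $X$ be a rational homogeneous space of Picard number one and index $i$, and let $E$ be a rank two bundle on $X$. If every line has gap at most $i-3$, then $E$ is homogeneous.
\end{thm}

\begin{rem}\label{rem:sharp}
{\rm The bound cannot be replaced by $i-2$. The null-correlation bundle on $\P^3$ has maximal gap $2$, and the Cayley bundle on the five-dimensional quadric has maximal gap $3$ (see \cite{O}). Neither is homogeneous under the full automorphism group.}
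\end{rem}

We begin by computing the classes $y_j$ on families of lines of constant gap.

\begin{lem}\label{lem:strata}
Let $W\subset\cM$ be a locally closed subset all of whose lines have gap $j$.
\begin{enumerate}
\item If $j=0$, then $y_0|_W=0$.
\item If $j>0$, the surjections $E_j|_\ell\to\cO_\ell$ define a surjection $e^*E_j\to q^*\lambda$, where $\lambda$ is a line bundle on $W$, and $y_j|_W=j\lambda$. If moreover $W\subset\cM_x$, then $y_j^2|_W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case $e^*E_0$ is a pull-back from $W$. In the second, the surjection exists by cohomology and base change. It gives $e^*\Gamma_j=\lambda(jH-\lambda)$, and so $y_j=j\lambda$. If $W\subset\cM_x$, then $\lambda$ is a quotient of the two-dimensional vector space $(E_j)_x$. Hence it is a pull-back from $\P^1$, and $\lambda^2=0$.
\end{proof}

We will combine this with a standard property of cup products:
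\begin{itemize}
\item[($*$)] If a projective variety is a finite union of locally closed subsets $W_k$, and $c_k$ is a cohomology class vanishing on $W_k$, then $\prod_k c_k=0$.
\end{itemize}
Indeed, $c_k$ vanishes on a neighborhood of $W_k$ in the classical topology, so it comes from the cohomology relative to that neighborhood.

Recall that $E$ is {\it unstable} if $H^0(E_{-k})\neq 0$ for some $k>0$. In the next lemma $G$ need not be isogenous to $\Aut^0(X)$.

\begin{lem}\label{lem:unstable}
Assume that $E$ is unstable and unsplit, and let $k>0$ be maximal such that $H^0(E_{-k})\neq 0$. Then $\Gamma_k\geq 0$, $\Gamma_k\neq 0$, and some special line has gap at least $k+2p_0$.
\end{lem}

\begin{proof}
A nonzero section of $E_{-k}$ has no zeros in codimension one. It vanishes somewhere, since extensions of line bundles on $X$ split. This gives the assertions on $\Gamma_k$.

Let $x$ be a point where the section does not vanish. On every line through $x$, the section spans a subbundle of $E_{-k}$ of nonnegative degree, which is the maximal destabilizing subbundle. So the gap is at least $k$, and the fiber at $x$ of this subbundle does not depend on the line. Therefore the bundle $\lambda$ of Lemma \ref{lem:strata} is trivial on every subset of $\cM^0_x$ of constant gap. If $k'$ is the maximal gap on $\cM^0_x$, then ($*$) gives
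$$y_k\,y_{k+2}\cdots y_{k'}=0\quad\mbox{on }\cM^0_x.$$
The first factor is effective and nonzero, and the others are ample. Hence there are more than $p_0$ factors, that is, $k'\geq k+2p_0$.
\end{proof}

For the application to Fano bundles we need the criterion in a more precise form.

\begin{prop}\label{prop:gap}
Assume that $i\geq 4$, that $E$ is not homogeneous, and that the maximal gap $\kappa$ of a line is at most $i-1$. Then $\kappa\geq i-2$, the lines of gap $\kappa$ cover $X$, and $\Gamma_\kappa>0$.
\end{prop}

\begin{proof}
Let $j$ be the gap of the general special line, and let $x\in X$ be a general point.

\medskip\noindent
{\it Step 1. If $j=0$, then $\Gamma_0\geq 0$ and $\Gamma_0\neq 0$.}

The lines of positive gap are the zeros of the determinant of a two-term complex representing $Rq_*e^*E_0(-1)$. By Grothendieck--Riemann--Roch, they form a divisor of class $y_0$ in $\cM$. This divisor does not contain $\cM^0$. Effective classes on $\cM^0$ are dominant weights, so $\Gamma_0\geq 0$. If $\Gamma_0=0$, then $E_0$ is trivial on every line, hence trivial by \cite[Prop.~1.2]{AW}.

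\medskip\noindent
{\it Step 2. If $j>0$, then $\Gamma_j\geq 0$ and $j\leq 2$.}

On $\cU^0$, the relative Harder--Narasimhan filtration gives an exact sequence
\begin{equation}\label{eq:HN}
0\to\cO(jH-\lambda)\to e^*E_j\to\mathcal I_T\otimes\cO(\lambda)\to 0,
\end{equation}
where $\lambda\in\Pic(\cM^0)$ and $T$ is empty or of codimension two. Thus $y_j=j\lambda+q_*[T]$. On $\cM^0_x$, the space $(E_j)_x$ generates $\lambda$ outside codimension two. So $\lambda$ is dominant, and $\Gamma_j\geq 0$.

If $\lambda=0$, then $E$ is unstable. Lemma \ref{lem:unstable} and (\ref{eq:p0}) then give $\kappa\geq i$, a contradiction. Hence $\lambda\neq 0$, and the rational map $\cU^0\dashrightarrow\P(E)$ defined by (\ref{eq:HN}) is not constant on $\cM^0_x$.

We now argue as in the Grauert--M\"ulich theorem (cf. \cite[II.2]{OSS}). Over a general special line, the differential of this map is a nonzero morphism $T_{\cU^0/X}\to\cO(-j)$. The source is filtered by line bundles of degrees $\langle\gamma,\alpha^\vee\rangle$, for certain roots $\gamma$. By our choice of $G$ these degrees are at least $-2$. Therefore $j\leq 2$.

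\medskip\noindent
{\it Step 3. If $j>0$, then $y_j^2\neq 0$ on $\cM^0_x$.}

Assume the contrary. Since $y_j-j\lambda$ is effective, $y_j$ and $\lambda$ are then positive multiples of a single $\omega_\beta$, with $F_\beta\cong\P^1$. Write $\lambda=a\omega_\beta$.

Let $X'\subset X$ be the image of a fiber of $G/P_{\alpha,\beta}\to G/P_\beta$. It is the rational homogeneous space of Picard number one obtained by deleting $\beta$ from the diagram. Its special lines through a point form a family of dimension $p_0-1\geq 1$. The class $y_j$ vanishes on this family, so $\Gamma_j|_{X'}=0$, that is, $\Delta|_{X'}=j^2H^2$. By Bogomolov's inequality, $E|_{X'}$ is unstable.

If $E|_{X'}$ were unsplit, the integer $k$ given by Lemma \ref{lem:unstable} on $X'$ would satisfy $k\geq j+2$. We would then find a line of gap at least $j+2p_0\geq i$. So $E|_{X'}$ splits, and its gap is $j$. Every special line of $X$ lies in some $X'$, so all of them have gap $j$, and $T=\emptyset$.

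Now (\ref{eq:HN}) gives $\Delta=(2\lambda-jH)^2$. The space $H^4(G/B)$ is the space of quadratic polynomials in the weights modulo the invariant one, and $\Delta$ is fixed by the reflection $s_\beta$. Hence $s_\beta$ fixes the polynomial $(2\lambda-jH)^2$. As $\langle 2\lambda-jH,\beta^\vee\rangle=2a\neq 0$, it follows that $2\lambda-jH=a\beta$.

The differential of $\cU^0\to\P(E)$ in the direction of $F_\beta$ is a nonzero morphism $\cO(\beta)\to\cO(a\beta)$, so $(a-1)\beta$ is effective. But $\beta$ has negative degree on the fibers of $q$, and so $a=1$. Thus the induced map $G/P_{\alpha,\beta}\to\P(E)$ is an isomorphism, and $E$ is a twist of $\cS_\beta$, a contradiction.

\medskip\noindent
{\it Step 4. Conclusion.}

Let $j'\leq j$ be the gap of the general line of $\cM$. By parity and Step 2, either $j'=j$ or $(j',j)=(0,2)$. Set
$$
z:=\begin{cases}
y_0&\mbox{if }j'=j=0,\\
y_j^2&\mbox{if }j'=j>0,\\
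y_0\,y_2^2&\mbox{if }(j',j)=(0,2).
\end{cases}
$$
A positive multiple of $z|_{\cM_x}$ is represented by a nonzero effective cycle, of codimension at most $j+1$. In the first two cases this holds because $y_j$ is semiample and $z$ is nonzero on $\cM^0_x$. In the third case, $y_0$ is the class of the divisor of lines of positive gap. This divisor contains $\cM^0_x$, on which the semiample class $y_2$ has nonzero square.

Let $\kappa_x\geq j$ be the maximal gap on $\cM_x$. Lemma \ref{lem:strata} and ($*$) give
$$z\cdot\prod_{j<k\leq\kappa_x}y_k^2=0\quad\mbox{on }\cM_x.$$
For $k>j$ we have $\Gamma_k>0$, so $y_k$ is ample. It follows that $\kappa_x>j$ and that $(j+1)+(\kappa_x-j)>p$. Hence $i-2\leq\kappa_x\leq\kappa\leq i-1$, and $\kappa_x=\kappa$ by parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $i=3$, every line has gap zero and we apply \cite[Prop.~1.2]{AW}. If $i\geq 4$, we apply Proposition \ref{prop:gap}.
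\end{proof}

\section{Fano bundles on rational homogeneous spaces}\label{sec:fano}

We now come to the main result.

\begin{thm}\label{thm:main}
Let $X$ be a rational homogeneous space of Picard number one, index $i$ and dimension at least six. A rank two bundle on $X$ is Fano if and only if it is a twist of $\cO\oplus\cO(a)$, with $0\leq a<i$, or of one of the bundles $\cS_\beta$.
\end{thm}

The unsplit bundles of the theorem are listed in Table \ref{tab:list}. The spaces of dimension at most five are projective spaces, quadrics and $\mathrm{G}_2/P_2$. Their Fano bundles of rank two are classified in \cite{SW1}, \cite{SW2}, \cite{SSW}, \cite{APW} and \cite{MOS4}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
$G$&$(\alpha,\beta)$\\\hline
$\mathrm{A}_r$, $r\geq 4$&$(\alpha_2,\alpha_1)$, $(\alpha_{r-1},\alpha_r)$\\
$\mathrm{B}_r$, $\mathrm{C}_r$, $r\geq 3$&$(\alpha_2,\alpha_1)$, $(\alpha_{r-1},\alpha_r)$\\
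$\mathrm{D}_r$, $r\geq 4$&$(\alpha_2,\alpha_1)$, $(\alpha_{r-2},\alpha_{r-1})$, $(\alpha_{r-2},\alpha_r)$\\
$\mathrm{E}_r$, $r=6,7,8$&$(\alpha_3,\alpha_1)$, $(\alpha_4,\alpha_2)$, $(\alpha_{r-1},\alpha_r)$\\
$\mathrm{F}_4$&$(\alpha_2,\alpha_1)$, $(\alpha_3,\alpha_4)$\\
\hline
\end{tabular}
\caption{The unsplit Fano bundles $\cS_\beta$ on $G/P_\alpha$, in dimension at least six}
\label{tab:list}
\end{table}

Denoting by $\G(k,n)$ the Grassmannian of $k$-planes in $\P^n$, we get:

\begin{cor}\label{cor:grass}
If $2\leq k\leq n-3$, every Fano bundle of rank two on $\G(k,n)$ splits. On $\G(1,n)$, $n\geq 4$, the only unsplit ones are the twists of the rank two universal bundle $\cQ$.
\end{cor}

The bundles listed in Theorem \ref{thm:main} are clearly Fano. For the converse, we use the following consequence of the classification in \cite[Thm.~1.1]{MOS4}: a Fano manifold with $H^2(X,\Z)\cong H^4(X,\Z)\cong\Z$ that carries an unsplit Fano bundle of rank two has dimension at most five. So we may assume, {\it for the rest of the proof}, that
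$$b_4(X)\geq 2,\qquad n\geq 6,\qquad E\mbox{ is Fano and not homogeneous},$$
and look for a contradiction. Note that $b_4(X)\geq 2$ implies $p\geq 2$.

Let $\kappa$ be the maximal gap of a line, and set $\Gamma:=\Gamma_\kappa$. Let $\pi:Y=\P(E_\kappa)\to X$ be the projection, $f$ a fiber of $\pi$, and $L$ the tautological class. Then
$$-K_Y=2L+(i-\kappa)H,\qquad L^2=\kappa HL-\Gamma.$$
Curves of $H$-degree one in $Y$ have nonnegative $L$-degree. Those of $L$-degree zero will be called {\it minimal sections}; there is exactly one over each line of gap $\kappa$. They have anticanonical degree $i-\kappa$, so $\kappa\leq i-1$. By Proposition \ref{prop:gap},
$$\kappa\in\{i-2,i-1\},\qquad\Gamma>0,$$
and there is an irreducible closed subvariety $B\subset\cM$ of lines of gap $\kappa$ which cover $X$. The minimal sections define a morphism $\cU_B:=q^{-1}(B)\to Y$. By Lemma \ref{lem:strata}, it pulls $L$ back to $q^*y_\kappa/\kappa$.

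\subsection{The second contraction}

Let $R$ be the extremal ray of $Y$ not containing $f$, and let $\varphi:Y\to Y'$ be its contraction. Since minimal sections exist, we have $L\cdot R\leq 0$.

\begin{lem}\label{lem:inj}
The map $H^4(X)\to H^2(B)$ given by $\eta\mapsto\partial\eta|_B$ is injective. In particular $b_2(\cU_B)\geq 3$.
\end{lem}

\begin{proof}
If $\partial\eta|_B=0$, then $e^*\eta|_{\cU_B}$ is a pull-back from $B$, by the Leray--Hirsch theorem. Consider the projective variety of chains of $k$ lines of $B$, with marked points $x=x_0,x_1,\dots,x_k$, where $x$ is a fixed general point. The pull-backs of $\eta$ by the maps $x_0,\dots,x_k$ all coincide, and the first is zero.

Since $X$ has Picard number one, the map $x_k$ is surjective for large $k$ (cf. \cite[IV.4.14]{K}). A surjective morphism from a projective variety onto a manifold is injective on rational cohomology, so $\eta=0$.
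\end{proof}

\begin{lem}\label{lem:nosurf}
Let $C\subset Y$ be a curve with $L\cdot C\leq 0$. There is no surface in $Y$ all of whose curves are numerically proportional to $C$.
\end{lem}

\begin{proof}
Let $S$ be such a surface. It contains no fiber of $\pi$, and $L\equiv-cH$ on $S$ for some $c\geq 0$. Then $\Gamma\cdot S=-(\kappa c+c^2)H^2\cdot S\leq 0$, which contradicts $\Gamma>0$.
\end{proof}

In particular, the fibers of $\varphi$ have dimension at most one. By \cite[Thm.~1.2]{W}, $Y'$ is smooth, and $\varphi$ is either a conic bundle or the blow-up of a smooth subvariety of codimension two.

\begin{lem}\label{lem:meet}
If $\kappa=i-2$, or if $\kappa=i-1$ and two different minimal sections meet, then $L\cdot R=0$ and $\varphi$ is a conic bundle.
\end{lem}

\begin{proof}
Take a minimal section in the first case, and the union of the two sections in the second. This is a stable map of genus zero and anticanonical degree two, birational onto its image. A component of the Kontsevich space containing it has dimension at least $2+\dim Y-3=n$. So we get a closed family of connected $1$-cycles of dimension at least $n$.

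Since $-K_Y\cdot f=2$, no component of these cycles is a fiber of $\pi$. Hence each cycle is either an irreducible curve of $L$-degree zero, or a sum of two curves of $H$-degree one, which must be minimal sections. By \cite[IV.3.13.3]{K}, the locus of the chains of these cycles starting at a given point contains only curves of $L$-degree zero. By Lemma \ref{lem:nosurf}, this locus has dimension at most one. In particular only finitely many of the cycles pass through any point, so they cover $Y$.

The quotient by these chains (\cite[IV.4.16]{K}) is a proper morphism from an open subset of $Y$ onto a variety of dimension $n$. Pulling back hyperplane sections and taking closures, we get a linear system without fixed components whose members miss the general cycle. Its class is therefore a positive multiple of $L$. The curves of $R$ cover at least a divisor, so $L\cdot R\geq 0$. Thus $L\cdot R=0$, and $\varphi$ contracts a covering family of curves.
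\end{proof}

\begin{prop}\label{prop:contraction}
We have $\kappa=i-1$ and $L\cdot R=0$.
\end{prop}

\begin{proof}
Assume that $\kappa=i-2$. By Lemma \ref{lem:meet}, $\varphi$ is a conic bundle whose fibers have $L$-degree zero and $H$-degree one. So the fibers are the minimal sections, and those parametrized by $B$ need not a priori be all of them. We may however choose $B$ to be the whole family of lines of gap $\kappa$, which is irreducible since it is the image of $Y'$. Then $\cU_B\to Y$ is bijective, hence a homeomorphism, and $b_2(\cU_B)=2$. This contradicts Lemma \ref{lem:inj}. Therefore $\kappa=i-1$.

Assume now that $L\cdot R<0$. By Lemma \ref{lem:meet} the minimal sections are pairwise disjoint, so $\cU_B$ is homeomorphic to its image $Z_1\subset Y$. This image dominates $X$. It is not $Y$, because rational curves of anticanonical degree one are not free. So $Z_1$ is a divisor, and $Z_1\cdot f>0$.

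Since $y_\kappa$ is ample, $L$ is nef on $Z_1$. Hence $Z_1$ contains no curve of $R$, and $Z_1\cdot R\geq 0$. Thus $Z_1$ is either ample or the inverse image of an ample divisor of $Y'$.

In both cases $Y\setminus Z_1$ has a proper morphism, with fibers of dimension at most one, to an affine variety of dimension at most $n+1$. By Artin vanishing and the Leray spectral sequence, $H^k(Y\setminus Z_1)=0$ for $k>n+3$. By duality, $H^k_c(Y\setminus Z_1)=0$ for $k<n-1$. As $n\geq 6$, we get $H^2(Z_1)\cong H^2(Y)$. Again $b_2(\cU_B)=2$, a contradiction.
\end{proof}

From now on $\kappa=p+1\geq 3$, and $L$ is the pull-back of the ample generator of $\Pic(Y')$. Let $Z$ be the union of all the minimal sections, and set $m:=Z\cdot f\geq 1$. There are two possibilities:
\begin{itemize}
\item[(D)] $\varphi$ is a blow-up with exceptional divisor $Z\equiv mL-H$.
\item[(C)] $\varphi$ is a conic bundle, and $Z\equiv mL$ is the inverse image of its discriminant, which is reduced because $Y$ is smooth.
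\end{itemize}
In case (D) we set $\varepsilon:=0$ and $\mu:=m$. In case (C) we write $\varphi_*(H^2)=tL$, and set $\varepsilon:=1$ and $\mu:=(3m-t)/4$.

\subsection{The second Chern class}

We now determine $\Gamma$ in terms of the class
$$\Theta:=\ch_2(X)+\frac p2H^2=\sum_{\beta\in\cN}a_\beta\sigma_\beta.$$
By Grothendieck--Riemann--Roch, $\partial\Theta|_{\cM_x}=-K_{\cM_x}$; see \cite[Prop.~1.3]{AC}.

\begin{prop}\label{prop:formula}
The number $\mu$ is an integer, and
\begin{equation}\label{eq:formula}
(2\kappa-\mu)\,\Gamma=\kappa\,(\Theta+NH^2),\quad\mbox{where }N:=\frac{\kappa(\kappa-1)}2+\varepsilon.
\end{equation}
\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eq:ch2}
\ch_2(Y)\equiv\Big(\frac12-\varepsilon\Big)H^2-\mu HL\quad\mbox{modulo }\varphi^*H^4(Y').
\end{equation}

In case (D) we have $c_1(Y)=\varphi^*c_1(Y')-Z$, and $c_2(Y)\equiv-\varphi^*c_1(Y')\cdot Z$ by \cite[Example~15.4.3]{F}. Hence $\ch_2(Y)\equiv Z^2/2\equiv H^2/2-mHL$.

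In case (C), let $\cF:=\varphi_*\cO(H)$, a bundle of rank three, and write $c_1(\cF)=dL$. Then $Y$ is a divisor in $\P(\cF)$ of class $2H+gL$, for some integer $g$. We have $m=2d+3g$ and $t=2d+g$, so $\mu=d+2g$ is an integer. The Euler and normal sequences give
$$\ch_2(Y)\equiv\Big(\frac32H^2-dHL\Big)-\frac12(2H+gL)^2\equiv-\frac12H^2-\mu HL,$$
and the claim follows.

On the other hand, the relative tangent bundle of $\pi$ has class $2L-\kappa H$, so
$$\ch_2(Y)=\ch_2(X)+\frac{\kappa^2}2H^2-2\Gamma.$$
Pull both expressions back to $\cU_B$ and apply $q_*$. Classes coming from $Y'$ are sent to zero, because $\varphi$ contracts the minimal sections. The class $HL$ is sent to $\partial\Gamma/\kappa$. By Lemma \ref{lem:inj} we obtain
$$\ch_2(X)+\frac{\kappa^2}2H^2-2\Gamma=\Big(\frac12-\varepsilon\Big)H^2-\frac\mu\kappa\Gamma$$
in $H^4(X)$. Since $p=\kappa-1$, this is (\ref{eq:formula}).
\end{proof}

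We will need the following properties of $\Theta$. The space $\mathrm{F}_4/P_4$ does not appear, since it has $b_4=1$.

\begin{lem}\label{lem:theta}
If $X\neq\mathrm{F}_4/P_3$, then:
\begin{enumerate}
\item every $a_\beta$ is an integer, with $1\leq a_\beta\leq p+1$;
\item there is $\beta\in\cN$ with $n_\beta=1$ and $a_\beta\geq 2$;
\item $(\partial\Theta)^p\cdot\cM_x\geq 2^pp!$.
\end{enumerate}
If $X=\mathrm{F}_4/P_3$, then $H^2=\sigma_{\alpha_2}+\sigma_{\alpha_4}$ and $\Theta=4\sigma_{\alpha_2}$.
\end{lem}

\begin{proof}
Set $A:=-K_{\cM_x}$. Assume first that $\alpha$ is long. Then $a_\beta$ is the index of $F_\beta$, so $2\leq a_\beta\leq p+1$. This gives (1), and also (2), because a Dynkin diagram has at most one multiple edge.

For (3), regard $\cM_x$ as a homogeneous space under the Levi factor of $P_\alpha$. Let $\rho$ be the half sum of the positive roots of that factor, and $W'$ the Weyl group of the stabilizer of a point. By Weyl's dimension formula,
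$$A^p=p!\prod_\gamma\frac{\langle A,\gamma^\vee\rangle}{\langle\rho,\gamma^\vee\rangle},$$
where $\gamma$ runs over the $p$ weights of the tangent bundle. The weight $A$ is twice the average of $\rho$ over $W'$. So on each $W'$-orbit of these roots, $\langle A,\gamma^\vee\rangle$ is twice the arithmetic mean of the numbers $\langle\rho,\gamma^\vee\rangle$. Now (3) follows from the inequality of arithmetic and geometric means.

Let $X=\mathrm{C}_r/P_k$, and let $x$ correspond to an isotropic subspace $V_k$ of the symplectic space $V$. The lines through $x$ are given by flags $V_{k-1}\subset V_k\subset V_{k+1}\subset V_{k-1}^\perp$. Hence $\cM_x$ is the blow-up of $\P^p$ along a linear space of codimension $k$, with exceptional divisor $\cM^0_x$. Let $h_1$ and $h_2$ be the pull-backs of the hyperplane classes of $\P^{k-1}$ and $\P^p$. They restrict to the two fundamental weights on $\cM^0_x$, and
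$$A=ah_1+bh_2,\qquad a=k-1\geq 1,\quad b=p+1-a\geq 3.$$
Both numbers $n_\beta$ equal one, so (1) and (2) hold. We have $h_1^sh_2^{p-s}=1$ for $0\leq s\leq a$. Keeping only the terms $s=a-1$ and $s=a$, we get
$$A^p\geq 2\,p!\,\frac{a^a}{a!}\,\frac{b^b}{b!}\geq 2\,p!\,2^{a-1}2^{b-1}=2^pp!.$$

Finally, let $X=\mathrm{F}_4/P_3$, where again both numbers $n_\beta$ equal one. The sum of the squares of all positive roots vanishes in cohomology. So $\ch_2(X)=-\frac12\sum\gamma^2$, where $\gamma$ runs over $\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$, $\alpha_4$. The corresponding values of $c_\gamma:=\langle\gamma,\alpha_3^\vee\rangle$ are $0,-2,-2,-1$, and the divided difference of $\gamma^2$ is $c_\gamma(2\gamma-c_\gamma\alpha_3)$. Over $x$ we have
$$\alpha_3=-\psi,\qquad\alpha_1+2\alpha_2=3\omega_{\alpha_2},\qquad\alpha_4=2\omega_{\alpha_4}.$$
Hence $\partial\ch_2(X)=6\omega_{\alpha_2}+2\omega_{\alpha_4}-\frac92\psi$ on $\cM^0_x$. Since $p=5$, we get $\partial\Theta=4\omega_{\alpha_2}$.
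\end{proof}

In all cases $\Theta\geq 0$, so (\ref{eq:formula}) implies that $\mu<2\kappa$.

\subsection{Counting jumping lines}

The integer $m$ is the number of lines of gap $\kappa$ through a general point. We now compute it from the Chern classes of $E$.

\begin{prop}\label{prop:count}
We have
$$m=\frac1{p!}\,\prod_{s=0}^{p-1}y_{p-1-2s}\cdot\cM_x.$$
\end{prop}

\begin{proof}
Let $x$ be general, and set $j:=\kappa-2=p-1$. The complex $Rq_*e^*E_j(-1)$ has rank $j$. On $\cM_x$ it is represented by a map of vector bundles, which fails to be surjective exactly at the lines of gap $\kappa$.

We first check that this degeneracy scheme is reduced. The fiber $\pi^{-1}(x)$ meets $Z$ transversally at $m$ points. Each of them lies on a general minimal section $C$ of a component of $Z$, with normal bundle $N_{C/Y}\cong\cO^{\oplus(n-1)}\oplus\cO(-1)$. The trivial summand consists of the directions tangent to $Z$. Let $\ell=\pi(C)$, and consider the sequence
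$$0\to\cO(-\kappa)\to N_{C/Y}\to N_{\ell/X}\to 0.$$
The tangent space to the degeneracy scheme at $\ell$ is the kernel of the Kodaira--Spencer map $H^0(N_{\ell/X}(-x))\to H^1(\cO(-\kappa))$, which is the coboundary of this sequence. An element of the kernel lifts to a section of $N_{C/Y}$. At the point over $x$, this section is tangent both to $Z$ and to $\pi^{-1}(x)$. So it vanishes there, and hence everywhere.

By the Porteous formula, $m=(-1)^pc_p(Rq_*e^*E_j(-1))$. On the $\P^1$-bundle $q^{-1}(\cM_x)$, classes of positive degree coming from $X$ vanish on the section contracted to $x$. Therefore $H^2=\psi H$ and $\Gamma_j=y_jH$ there. By Grothendieck--Riemann--Roch, the class $c_p$ above is a homogeneous polynomial of degree $p$ in $y_j$ and $\psi$, whose coefficients depend only on $p$.

The product in the statement is also such a polynomial. So it suffices to compare the two on $\P^{p+1}$, for the bundles $\cO(a)\oplus\cO(-b)$ with $a-b=j$ and $b\geq 1$; these give infinitely many values of $y_j/\psi=-ab$. For them, the total Chern class of the complex is
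$$\prod_{s=0}^{a-1}(1+s\psi)\Big/\prod_{s=1}^{b}(1-s\psi).$$
Set $F(u):=u(u+1)\cdots(u+a-1)$. The coefficient of $\psi^p$ is the sum of the residues of $F(u)/((u-1)\cdots(u-b))$. This sum equals the $(b-1)$-th forward difference of $F$ at $1$, divided by $(b-1)!$, that is,
$$\frac1{p!}\left(\frac{a!}{(b-1)!}\right)^2.$$
On the other hand $y_{j-2s}=-(a-s)(b+s)\psi$. The product of these classes for $0\leq s\leq j$ is $(-1)^p\,(a!/(b-1)!)^2\,\psi^p$, as required.
\end{proof}

\subsection{End of the proof}

We first exclude the small values of $\mu$.

\begin{lem}\label{lem:small}
We have $\mu\geq 2$. Moreover, in case (C) we have $m\leq(4\mu+2)/3$.
\end{lem}

\begin{proof}
In case (C), consider the effective $2$-cycle $S:=\pi_*\varphi^*\varphi_*f$. It satisfies $H^2\cdot S=t$. From $\Gamma=\kappa HL-L^2$ we get $\Gamma\cdot S=2\kappa$. In particular $S\neq 0$ and $t\geq 1$. Equation (\ref{eq:formula}) gives
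\begin{equation}\label{eq:S}
2(2\kappa-\mu)=\Theta\cdot S+Nt.
\end{equation}
Here $3N\geq 4\kappa$, with equality only for $\kappa=3$. In that case $\Theta\cdot S>0$ by Lemma \ref{lem:theta}.

If $\mu\leq 0$, then $t=3m-4\mu\geq 3-4\mu$, and the right hand side of (\ref{eq:S}) exceeds the left. So $\mu\geq 1$. Then (\ref{eq:S}) gives $t\leq 2$, that is, $m\leq(4\mu+2)/3$. In case (D) we also have $\mu=m\geq 1$.

Assume that $\mu=1$. We claim that $N\leq 2\kappa-1$. In case (C), the equality $3m=4+t$ forces $t=2$, and the claim follows from (\ref{eq:S}).

In case (D), the divisor $Z\equiv L-H$ corresponds to a section of $E_\kappa(-1)$. This section vanishes somewhere, since $E$ is unsplit. So $Z$ contains a fiber $f$ of $\pi$. Consider the cycle $S:=\pi_*[\varphi^{-1}(\varphi(f))]$, swept out by the lines whose minimal sections meet $f$. As $L\cdot f=1$, we have $\Gamma\cdot S=\kappa$. Then (\ref{eq:formula}) gives $2\kappa-1=\Theta\cdot S+NH^2\cdot S\geq N$, and the claim is proved.

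It follows that $\kappa$ is $3$ or $4$. Since $\Gamma$ is an integral class, (\ref{eq:formula}) shows that $2\kappa-1$ divides $a_\beta+Nn_\beta$ for every $\beta\in\cN$.

If $\kappa=4$, then $N\in\{6,7\}$. For $\beta$ as in Lemma \ref{lem:theta}(2), the number $a_\beta+Nn_\beta$ lies between $8$ and $11$. So it is not divisible by $7$.

If $\kappa=3$, then $\cM_x\cong\P^1\times\P^1$. So $\alpha$ is long and is the middle node of a diagram with three nodes. As $n\geq 6$, we have $X=\mathrm{B}_3/P_2$, and the pairs $(a_\beta,n_\beta)$ are $(2,1)$ and $(2,2)$. But $5$ cannot divide both $2+N$ and $2+2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $2\leq\mu<2\kappa$. Subtracting $\kappa^2H^2/4$ from $\Gamma$, we may rewrite (\ref{eq:formula}) as
\begin{equation}\label{eq:delta}
-\frac\Delta4=\frac{1}{2\kappa-\mu}\left(\kappa\,\Theta+\Big(\kappa\varepsilon+\frac{\kappa^2(\mu-2)}4\Big)H^2\right).
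\end{equation}

Assume first that $X\neq\mathrm{F}_4/P_3$. Lemma \ref{lem:theta}(1) gives $H^2\geq\Theta/\kappa$, and we have $2\kappa-\mu\leq 2p$. Setting $u:=(\mu+2)/4\geq 1$, we obtain, for every $k$,
$$\Gamma_k\geq-\frac\Delta4\geq\frac{\kappa u+\varepsilon}{2p}\,\Theta=\Big(u+\frac{u+\varepsilon}p\Big)\frac\Theta2.$$
The map $\partial$ sends nonnegative classes to nef ones. So Proposition \ref{prop:count} and Lemma \ref{lem:theta}(3) give
$$m\geq\Big(u+\frac{u+\varepsilon}p\Big)^p\geq\Big(u+\frac{u+\varepsilon}2\Big)^2=\frac{(3\mu+6+4\varepsilon)^2}{64}.$$
The second inequality holds because $u\geq 1$, $p\geq 2$, and $(1+c/p)^p$ increases with $p$ for $c>0$.

In case (D) the last term is at least $9\mu/8$, whereas $m=\mu$. In case (C) it is at least $15\mu/8$, whereas $m\leq(4\mu+2)/3\leq 5\mu/3$. Both cases are impossible.

Finally, let $X=\mathrm{F}_4/P_3$. Then $\kappa=6$, $N\in\{15,16\}$, and (\ref{eq:formula}) reads
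$$(12-\mu)\,\Gamma=6\,\big((N+4)\sigma_{\alpha_2}+N\sigma_{\alpha_4}\big).$$
Comparing the two coefficients, we see that $12-\mu$ divides $24$. Since $\mu\geq 2$, it is at most $8$. The integral class $\Gamma$ therefore satisfies $\Gamma\geq 12H^2$, and so $\Gamma_0\geq 3H^2$. By Proposition \ref{prop:count},
$$m=\frac{y_0\,y_2^2\,y_4^2\cdot\cM_x}{5!}\geq\frac{3\cdot 4^2\cdot 7^2}{120}>19.$$
But $\mu\leq 11$, so $m\leq 15$ in both cases. This contradiction completes the proof.
\end{proof}

\begin{ex}
{\rm The case excluded at the end of Lemma \ref{lem:small} does occur in low dimension. On the four-dimensional quadric $\G(1,3)$ both pairs $(a_\beta,n_\beta)$ equal $(2,1)$. Equation (\ref{eq:formula}) then has the solution $\kappa=3$, $\varepsilon=0$, $\mu=1$, $\Gamma=3H^2$, for which the formula of Proposition \ref{prop:count} gives $m=1$. These are the invariants of the restriction of the Cayley bundle, which is Fano and not homogeneous (cf. \cite{APW}). The Cayley bundle itself shows that the bound on the dimension in Theorem \ref{thm:main} is sharp.}
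\end{ex}

\end{document}
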